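\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Speed selection under negative chemotaxis]{Selection and non-selection of the minimal speed under negative chemotaxis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which speed is selected by localized initial data in a monostable reaction-diffusion equation with repulsive Keller-Segel chemotaxis. If the per capita growth rate $f(u)/u$ is strictly decreasing, we prove that all compactly supported data converge in shape to the unique wave of minimal speed, whatever the strength and length-scale of the chemotaxis. Our main finding is that this selection principle is false under the usual KPP condition $f(u)\le f'(0)u$. We exhibit a KPP nonlinearity with two pushed waves, for which the spreading speed depends on the compactly supported datum and the step datum outruns the minimal wave. For Arrhenius kinetics the ratio of the speeds can be arbitrarily large. For other monostable nonlinearities the speed records the height of the initial datum, for all time and to any prescribed accuracy. The proofs rest on writing the density as a function of the mass ahead of it, a variable in which chemorepulsion preserves order.
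\end{abstract}

\maketitle

\section{Introduction}

This paper is about the speed of invasion in the system
\begin{equation}\label{e.main}
\left\{\begin{aligned}
u_t+\chi(uv_x)_x&=u_{xx}+f(u)\\
-dv_{xx}&=u-v
\end{aligned}\right.
\qquad\text{in }(0,\infty)\times\R,
\end{equation}
with $v$ bounded. A population of density $u$ diffuses, reproduces, and secretes a chemical $v$ of range $\sqrt d$. We take $\chi<0$, so the chemical repels. The reaction is monostable: $f(u)=ug(u)$, with a per capita growth rate
\begin{equation}\label{e.g}
g\in C^\infty([0,1]),\qquad g>0\ \text{ on }[0,1),\qquad g(1)=0.
\end{equation}

When $\chi=0$, the slowest traveling wave governs the Cauchy problem. The step datum converges to it \cite{KPP}, and every compactly supported datum spreads at its speed \cite{AW}. This \emph{selection principle} is the reason for studying minimal speeds. For \eqref{e.main} with $f(u)=u(1-u)$, Henderson \cite{H} and Griette, Henderson and Turanova \cite{GHT} showed that repulsion can make the minimal speed very large, and they studied its asymptotics. But \eqref{e.main} has no comparison principle, so it is not clear that an invading population travels at that speed. The existence of a spreading speed is among the questions raised in \cite{Shen}.

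We show that the answer depends on the shape of $g$. Two hypotheses commonly go under the name KPP:
\begin{equation}\label{e.two}
g\text{ is strictly decreasing},\qquad\text{or only}\qquad g\le g(0).
\end{equation}
Without chemotaxis they lead to the same spreading speed. With negative chemotaxis, the selection principle always holds under the first and can fail under the second. Outside the KPP class it can fail by an arbitrarily large factor. Thus a single species, with a single positive equilibrium, in a homogeneous habitat, need not have a well-defined invasion speed.

\subsection*{Heuristics and summary of main results}
Let $M(t,x)=\int_x^\infty u$ be the mass ahead of $x$, and write $u(t,x)=w(t,M(t,x))$. In Section~\ref{s.prelim} we find that
\begin{equation}\label{e.w}
w_t=\cN[w]:=w^2w_{mm}-F[w]\,w_m+f(w)+\kappa w\,(V[w]-w),
\end{equation}
where $\kappa=|\chi|/d$, $F[w](m)=\int_0^m g(w)$, and $V[w]$ is the chemical concentration. The chemotactic drift has disappeared. Moreover, $V[w]$ increases with $w$, because raising the density brings the individuals closer together. The other nonlocal term, $-F[w]w_m$, describes births ahead of a given individual. Along monotone fronts it increases with $w$ when $g$ is decreasing. In that case \eqref{e.w} is cooperative, and we expect only one front to be selected.

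Now let $d$ be large. The edge of the population is carried by the drift, at a speed close to $|\chi|/\sqrt d$ times half the mean density over a distance $\sqrt d$ behind it. A dense edge is therefore fast, and a sparse fringe is slow. If $g$ increases somewhere, both may sustain themselves. The dense edge grows fast enough to offset its dilution by the repulsion. The sparse fringe does not, but its births hold the dense region back, away from the edge.

Precise statements are given in the next section. In brief:
\begin{description}
\item[Theorem~\ref{t.select}] If $g$ is strictly decreasing, all compactly supported data select the minimal wave, for every $\chi<0$ and $d>0$.
\item[Theorem~\ref{t.kpp}] There is a nonlinearity with $g\le g(0)$ for which compactly supported data spread at different speeds.
\item[Theorem~\ref{t.flame}] For monostable $f$, the ratio of two such speeds, and the number of different speeds, can be arbitrarily large.
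\end{description}

\section{Background and main results}

\subsection{Preliminaries}
We set $\ell=\sqrt d$ and $\kappa=|\chi|/d$, so that $\kappa\ell=|\chi|/\sqrt d$. An \emph{initial datum} is a measurable function $0\le u_0\le1$, not almost everywhere zero, which is either integrable, or nonincreasing and integrable near $+\infty$. It is \emph{symmetric} if it is integrable, even, and nonincreasing on $[0,\infty)$. The \emph{step datum} is $\1_{(-\infty,0]}$. The lower and upper spreading speeds are
\[
\underline c(u_0)=\sup\Big\{c\ge0:\ \lim_{t\to\infty}\min_{0\le x\le ct}u=1\Big\},\qquad
\overline c(u_0)=\inf\Big\{c\ge0:\ \lim_{t\to\infty}\sup_{x\ge ct}u=0\Big\},
\]
with the convention $\sup\emptyset=0$.

A \emph{traveling wave} is a solution $u=U(x-ct)$ with $0<U\le1$, $U(-\infty)=1$ and $U(+\infty)=0$. It need not be monotone. We call it \emph{pushed} if $c>2\sqrt{g(0)}$ and $U(x)=o(e^{-\lambda_-x})$ as $x\to\infty$, where $\lambda_-$ is the smaller root of $\lambda^2-c\lambda+g(0)=0$.

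\subsection{Decreasing per capita growth}

\begin{theorem}\label{t.select}
Suppose that $g$ is strictly decreasing, and fix any $\chi<0$ and $d>0$. There is a nonincreasing traveling wave $U^*$, with speed $c^*>0$, such that:
\begin{enumerate}[(i)]
\item every traveling wave has speed $c\ge c^*$, with equality only for translates of $U^*$;
\item if $u_0$ is compactly supported, or is the step datum, there is a function $X$ with $X'(t)\to c^*$ and
\[
\lim_{t\to\infty}\ \sup_{x\ge0}|u(t,x)-U^*(x-X(t))|=0 .
\]
In particular, $\underline c(u_0)=\overline c(u_0)=c^*$.
\end{enumerate}
\end{theorem}

No concavity of $f$ is needed, and pulled and pushed fronts are treated together. The theorem includes the logistic case, so the minimal speed studied in \cite{H,GHT} is the true invasion speed there.

For the proof, we take the upper and lower envelopes of the limit set of \eqref{e.w}. They are a stationary subsolution and a stationary supersolution. Far behind the front the lower envelope is the faster one, because it has the higher growth rate. At the leading edge the upper envelope is the faster one, because it is steeper. This forces them to coincide.

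\subsection{Failure of selection in the KPP class}

\begin{theorem}\label{t.kpp}
There are a function $g$ satisfying \eqref{e.g} and $g\le g(0)$, and constants $0<\alpha_1<\alpha_2$, such that the following holds for all sufficiently large $d$ and $\chi=-d$.
\begin{enumerate}[(i)]
\item Every compactly supported datum with $u_0\le3/5$ has $\overline c(u_0)\le\alpha_1\sqrt d$. So does the datum $\1_{[-L,L]}+\frac35\1_{\{L<|x|\le L+\sqrt d\}}$, for every $L>0$.
\item The step datum, and the data $\1_{[-L,L]}$ with $L\ge d$, have $\underline c(u_0)\ge\alpha_2\sqrt d$.
\item There are two nonincreasing pushed traveling waves, one with speed at most $\alpha_1\sqrt d$ and one with speed at least $\alpha_2\sqrt d$.
\end{enumerate}
\end{theorem}

By (ii) and (iii), the step datum travels strictly faster than some traveling wave. So the theorem of Kolmogorov, Petrovskii and Piskunov fails for \eqref{e.main}. By (i) and (ii), adding individuals at the edge of a colony can lower its speed permanently. The proof uses only the inequalities \eqref{e.gkpp} on $g$, which leave room for perturbation.

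\subsection{Widely separated speeds}
In our KPP example the ratio $\alpha_2/\alpha_1$ is very close to $1$, and we have not tried to optimize it. Outside the KPP class the effect is as large as one likes. It occurs for a standard family of nonlinearities from combustion.

\begin{theorem}\label{t.flame}
Fix $\eps\in(0,1/5)$.
\begin{enumerate}[(i)]
\item Let $f(u)=u(1-u)e^{-\beta(1-u)}$ and $\chi=-d/\beta^3$, with $\beta$ large in terms of $\eps$ and $d$ large in terms of $\beta$ and $\eps$. Then every compactly supported $u_0\le\eps$ satisfies
\[
\overline c(u_0)\le2\eps\,\frac{|\chi|}{\sqrt d},\qquad\text{whereas}\qquad
\underline c(\1_{[-L,L]})\ge\Big(\frac12-\eps\Big)\frac{|\chi|}{\sqrt d}\quad\text{for }L\ge d.
\]
There is also a traveling wave with speed at most $2\eps|\chi|/\sqrt d$.
\item There is a function $g$ satisfying \eqref{e.g} such that, for all sufficiently large $d$ and $\chi=-d$, every $a\in(0,1]$ and every $L\ge d$,
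\[
\Big(\frac a2-\eps\Big)\sqrt d\le\underline c\big(a\1_{[-L,L]}\big)\le\overline c\big(a\1_{[-L,L]}\big)\le\Big(\frac a2+\eps\Big)\sqrt d .
\]
\end{enumerate}
\end{theorem}

In (ii) the density converges to $1$ behind the front, and yet the speed determines the initial height $a$ to within $2\eps$.

Theorems~\ref{t.kpp} and~\ref{t.flame} are proved by building trapping regions for \eqref{e.w}. An upper barrier, which we call a ceiling, keeps the fringe sparse and bounds the speed from above. Lower barriers keep the edge dense and bound the speed from below. In these two theorems we place the speeds in separated intervals. We do not prove that $\underline c=\overline c$ or that the solutions converge to waves. All of our results are one-dimensional.

\subsection{Related work}

\subsubsection{Negative chemotaxis}
For the logistic nonlinearity, Hamel and Henderson \cite{HH} and Salako, Shen and Xue \cite{SSX} gave bounds on spreading in the Cauchy problem. These do not match when the repulsion is strong. Traveling wave speeds are studied in \cite{H,GHT}. Avery, Holzer and Scheel \cite{AHS1} located the pushed-pulled transition for short-range signals and proved marginal spectral stability, leaving nonlinear selection open. Shen \cite{Shen} proved uniqueness and stability for sufficiently fast waves.

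\subsubsection{Selection and its failure}
Surveys of front selection are \cite{vS,AHS3}. In local equations, slowly decaying data can have many speeds, or none \cite{HN}, but this is an effect of the initial tail. Examples with several selected pulled fronts, which share the linear speed and leave different states behind, are given in \cite{AHS2}. Khain and Sukumar \cite{KS} report coexisting pushed and pulled fronts in an epidemic model. We do not know of an earlier proof that the speed of a single chemotactic species can depend on a compactly supported datum.

\subsubsection{Methods}
Mass coordinates are classical for the porous medium equation \cite{GMS}. Envelopes of a limit set are a form of the half-relaxed limits of \cite{BP}. Comparing the slope of a solution with a function of its height, as in Lemma~\ref{l.steep}, goes back to \cite{KPP,FM}; see \cite{AHR} for a recent form. The change of unknown in the proof of Lemma~\ref{l.tail} is taken from \cite{GHT}. What is new here is the order structure of \eqref{e.w} and the trapping regions built from it.

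\section{A few preliminary facts}\label{s.prelim}

\subsection{The Cauchy problem}
We have $v=\cK_\ell*u$, where $\cK_\ell(x)=e^{-|x|/\ell}/(2\ell)$. Split $v=A+B$ into the contributions of the mass behind and ahead of $x$:
\[
A(x)=\int_{-\infty}^x\cK_\ell(x-y)u(y)\dd y,\qquad B(x)=\int_x^\infty\cK_\ell(x-y)u(y)\dd y .
\]
The drift $b=\chi v_x$ satisfies $b=\kappa\ell(A-B)$ and $b_x=\kappa(u-v)$. Hence
\begin{equation}\label{e.u}
u_t=u_{xx}-bu_x+f(u)+\kappa u(v-u).
\end{equation}

We use the following standard consequences of Duhamel's formula, parabolic regularity and the maximum principle (compare \cite{HH}). Each datum generates a unique global bounded solution. For $t>0$ it is smooth and $0<u\le1$. Its derivatives are bounded for $t\ge1$, and for $t\le1$,
\begin{equation}\label{e.short}
\|u_x(t)\|_\infty\le Ct^{-1/2},\qquad\|u(t)-e^{t\partial_x^2}u_0\|_\infty\le C\sqrt t .
\end{equation}
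Integrability near $+\infty$ or near $-\infty$ is preserved, and then $u$ and $u_x$ tend to zero at that end. Convergence of data in $L^1_{\rm loc}$ implies locally uniform convergence of solutions for $t>0$, and convergence in $L^1$ is preserved.

The function $p=-u_x$ solves
\begin{equation}\label{e.p}
p_t=p_{xx}-bp_x+\big(f'(u)+\kappa(2v-3u)\big)p+\kappa u\,\cK_\ell*p .
\end{equation}
The kernel $\cK_\ell$ is positive. For odd $p$ it acts on $(0,\infty)$ through the positive kernel $\cK_\ell(x-y)-\cK_\ell(x+y)$. So, by the maximum principle, nonincreasing data stay nonincreasing and symmetric data stay symmetric.

\subsection{The mass variable}
Let $\cM(t)=\int_\R u\in(0,\infty]$, which is nondecreasing in $t$, and let
\[
M(t,x)=\int_x^\infty u,\qquad M_*(t,x)=\min\Big\{\int_x^\infty u,\ \int_{-\infty}^xu\Big\}.
\]
The gradient bound gives
\begin{equation}\label{e.sqrt}
u\le C\sqrt M\qquad\text{for }t\ge1 .
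\end{equation}
Integrating \eqref{e.main}, we get
\begin{equation}\label{e.M}
M_t=M_{xx}+bu+\int_x^\infty f(u).
\end{equation}

For $0<m<\cM(t)$, define $X(t,m)$ by $M(t,X(t,m))=m$, and put $w(t,m)=u(t,X(t,m))$. Set $w=0$ for $m\ge\cM(t)$. Since $X_m=-1/w$, the quantities $\int_x^\infty f(u)$, $v$ and $b$ become
\begin{equation}\label{e.FVb}
F[w]=\int_0^mg(w),\qquad V[w]=\frac1{2\ell}\int_0^\infty E(m,n)\dd n,\qquad b[w]=\frac\kappa2\int_0^\infty\sign(n-m)E(m,n)\dd n,
\end{equation}
where $E(m,n)=\exp\big(-\frac1\ell\big|\int_m^n\frac{\mathrm dr}{w(r)}\big|\big)\le e^{-|m-n|/\ell}$.

We have $u_x=-ww_m$, $u_{xx}=w(ww_m)_m$ and $w_t=u_t-w_mM_t$. Substituting \eqref{e.u} and \eqref{e.M} yields \eqref{e.w}. Also $X_t=M_t/u$ and $\partial_mb[w]=\kappa(V[w]-w)/w$, so
\begin{equation}\label{e.S}
X_t=S[w]:=b[w]+w_m+\frac{F[w]}w,\qquad\text{and}\qquad\cN[w]=w^2\,\partial_mS[w].
\end{equation}
Thus a stationary solution of \eqref{e.w} has constant $S$, and it moves rigidly in $x$. Conversely, integrating the equation of a traveling wave shows that $f(U)$ is integrable. Hence $U$ is integrable near $+\infty$, and its profile $W$ in the mass variable is stationary, with
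\begin{equation}\label{e.c}
c=\int_\R f(U)\dd x=\int_0^\infty g(W)\dd m .
\end{equation}

Two properties of $V$ are used throughout:
\begin{equation}\label{e.Vmono}
W_1\le W_2\ \Rightarrow\ V[W_1]\le V[W_2],\qquad\quad W\text{ nondecreasing}\ \Rightarrow\ V[W]\text{ nondecreasing}.
\end{equation}
The first is clear from \eqref{e.FVb}. The second holds because convolution with $\cK_\ell$ preserves monotonicity.

Our barrier arguments look for a first contact time, and they apply to discontinuous data for the following reason. By \eqref{e.short} and \eqref{e.M}, $|M(t,x)-M(0,x)|\le C\sqrt t\,(1+M(0,x))$ for $t\le1$, and likewise for the mass behind $x$. Let $\Theta$ be Lipschitz and constant for large arguments. Then, by \eqref{e.short} again, an inequality $u_0\le\Theta(M)$ or $u_0\ge\Theta(M_*)$ persists up to a uniform error $o(1)$ as $t\to0$.

\subsection{Floors and the wake}
Given $0<\lambda<\sqrt{g(0)}$, fix $\alpha\in(0,1)$ with $(1+\alpha)\lambda^2<g(0)$. Let
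\[
\omega(z)=z-\frac{z^{1+\alpha}}{1+\alpha}\ \text{ for }0\le z\le1,\qquad\omega(z)=\frac\alpha{1+\alpha}\ \text{ for }z\ge1,\qquad\Phi_{\lambda,\eps}(m)=\eps\,\omega(\lambda m/\eps).
\]
We call $\Phi_{\lambda,\eps}$ a \emph{floor}. It is concave, has slope $\lambda$ at $0$, and is constant for $m\ge\eps/\lambda$. The next two lemmas are proved in Section~\ref{s.technical}.

\begin{lemma}\label{l.floor}
Suppose that $g\le g(0)$, or that $u_0$ is nonincreasing or symmetric. Let $\eps$ be small in terms of $g$, $\kappa$ and $\lambda$ only. If $\cM(0)>2\eps/\lambda$ and $u\ge\Phi_{\lambda,\eps}(M_*)$ at $t=0$, then $u\ge\Phi_{\lambda,\eps}(M_*)$ for all $t>0$.
\end{lemma}

\begin{lemma}\label{l.tail}
If $u_0$ is compactly supported, then $u(1,x)/M_*(1,x)\to\infty$ as $|x|\to\infty$. Consequently, for every $\lambda$ and all small $\eps$, we have $u\ge\Phi_{\lambda,\eps}(M_*)$ at $t=1$.
\end{lemma}

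\begin{lemma}\label{l.wake}
Suppose that $\cM(1)>2m_0$ and that, for $t\ge1$, $u\ge\theta>0$ wherever $M_*\ge m_0$. Then $\cM(t)\to\infty$, and $u(t_n,x_n)\to1$ whenever $t_n\to\infty$ and $M_*(t_n,x_n)\to\infty$.
\end{lemma}

\begin{proof}
The function $u(t,\cdot)$ takes every value in $(0,\theta)$, and $|u_x|\le C$. So, if the total mass is finite, $\cM'=\int f(u)\ge C^{-1}\int_0^\theta f$.

By \eqref{e.M}, $|M_t|\le C(1+M)$, and likewise for the mass behind $x$. Hence $M_*(t_n+t,x_n+x)\to\infty$ for each $(t,x)$. Every limit of $u(t_n+\cdot,x_n+\cdot)$ is therefore an entire solution with infimum $\iota\ge\theta$. After a further translation and limit, the infimum is attained. At that point $v\ge\iota$, so \eqref{e.u} gives $f(\iota)\le0$. Thus $\iota=1$.
\end{proof}

These three lemmas show that every symmetric, compactly supported datum converges to $1$ locally uniformly. So the slow fronts constructed below are true invasions.

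\section{Decreasing per capita growth: proof of Theorem~\ref{t.select}}

\begin{proof}[Proof of Theorem~\ref{t.select}]
\textbf{Step one: the limit set.}
By Lemmas~\ref{l.floor} and~\ref{l.tail}, for each $\lambda<\sqrt{g(0)}$ there is $\eps>0$ with $u\ge\Phi_{\lambda,\eps}(M_*)$ for all $t\ge1$. For the step datum this holds from $t=0$. In particular, Lemma~\ref{l.wake} applies.

Let $\cE$ be the set of limits of $w(t_n+\cdot,\cdot)$ along sequences $t_n\to\infty$, locally uniformly with all derivatives on $\R\times(0,\infty)$. It is nonempty, compact, and invariant under time shifts. Its elements solve \eqref{e.w}, by dominated convergence in \eqref{e.FVb}. Uniformly over $w\in\cE$ and $t\in\R$,
\begin{equation}\label{e.E}
\liminf_{m\to0}\frac wm\ge\sqrt{g(0)},\qquad w\le C\sqrt m,\qquad\lim_{m\to\infty}w=1 .
\end{equation}
Also, $1/w$ and $w_{mm}$ are uniformly bounded on $\{m\ge m_0\}$, for each $m_0>0$.

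Let $\cE'$ be either $\cE$ itself, or $\cE$ together with the mass profile of one traveling wave. Define the nondecreasing functions
\[
W_-(m)=\inf\{w(0,n):w\in\cE,\ n\ge m\},\qquad W_+(m)=\sup\{w(0,n):w\in\cE',\ n\le m\}.
\]
Then $W_-\le W_+\le1$. Both satisfy \eqref{e.E}, and both extrema are attained.

\smallskip\noindent\textbf{Step two: $S[W_-]$ is nonincreasing and $S[W_+]$ is nondecreasing.}
The function $W_-$ is an infimum of the translates $w(0,\cdot+h)$ with $h\ge0$, so it is locally semiconcave. The function $W_+$ is a supremum of the dilates $w(0,\sigma\,\cdot)$ with $\sigma\le1$. Locally in $m$, only $\sigma$ bounded away from zero matter, so $W_+$ is locally semiconvex.

Let $W_-$ be twice differentiable at $m$, and let $(w,n)$ attain the infimum. Then $w_t(0,n)=0$, because $\cE$ is invariant under time shifts. Also $w(0,\cdot)\ge W_-$ everywhere.

If $n=m$, then $w_m=W_-'\ge0$ and $w_{mm}\ge W_-''$ at this point. Moreover, $F[w]\le F[W_-]$ because $g$ is decreasing, and $V[w]\ge V[W_-]$. So $0=\cN[w](m)\ge\cN[W_-](m)$.

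If $n>m$, then $W_-$ is constant on $[m,n]$, so $W_-'(m)=W_-''(m)=0$. Moreover, $n$ is a local minimum of $w(0,\cdot)$. By \eqref{e.Vmono}, $V[w](n)\ge V[W_-](n)\ge V[W_-](m)$. So $0=\cN[w](n)\ge\cN[W_-](m)$.

Thus $\cN[W_-]\le0$ almost everywhere. The singular part of the measure $W_-''$ is nonpositive, so \eqref{e.S} shows that $S[W_-]$ is nonincreasing. Reversing the inequalities gives the claim for $W_+$.

\smallskip\noindent\textbf{Step three: the envelopes coincide.}
Let $c_\pm=\int_0^\infty g(W_\pm)$, so that $c_+\le c_-$. As $m\to\infty$ we have $W_\pm\to1$, hence $b[W_\pm]\to0$, and $W_\pm'\to0$ along a sequence. So the monotone functions $S[W_\pm]$ tend to $c_\pm$. By Step two, $c_-<\infty$ and
\begin{equation}\label{e.Spm}
S[W_+]\le c_+\le c_-\le S[W_-].
\end{equation}

We now look at $m\to0$. The first inequality in \eqref{e.Spm} bounds $W_+'$ from above, so $W_\pm\le Cm$. Hence $E(m,n)\to0$ for each fixed $n$, and $b[W_\pm]\to0$. Also $F[W_\pm]=(g(0)+o(1))m$. Put $r_\pm=W_\pm/m$ and $h(r)=r+g(0)/r$. The functions $r_\pm$ are bounded above and below near $0$, and
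\[
mr_\pm'=S[W_\pm]-h(r_\pm)+o(1).
\]
By \eqref{e.E}, $r_+\ge r_-\ge\sqrt{g(0)}-o(1)$. Since $h$ increases on $[\sqrt{g(0)},\infty)$, this gives $h(r_+)\ge h(r_-)-o(1)$. Therefore
\[
m(r_+-r_-)'\le c_+-c_-+o(1).
\]
If $c_+<c_-$, then $r_+-r_-$ would be unbounded as $m\to0$. So $c_+=c_-=:c^*>0$. As $g$ is strictly decreasing, $W_+=W_-=:W^*$.

\smallskip\noindent\textbf{Step four: conclusion.}
First take $\cE'=\cE$. Then $\cE=\{W^*\}$. So $W^*$ is a smooth stationary solution with $S[W^*]=c^*$ and $W^*\le Cm$. It is the mass profile of a nonincreasing traveling wave $U^*$, which we normalize by $\int_0^\infty U^*=1$.

Next, add to $\cE$ the profile $W$ of any traveling wave. This does not change $W_-$, so $W\le W_+=W^*$. By \eqref{e.c}, the speed of this wave is at least $c^*$, with equality only if $W=W^*$. This proves (i). It also shows that $W^*$ does not depend on $u_0$.

Finally, let $X(t)=X(t,1)$ for large $t$. Since $\cE=\{W^*\}$, \eqref{e.S} gives $X'(t)\to c^*$, and $u(t,X(t)+\cdot)\to U^*$ locally uniformly. Far ahead of $X(t)$, the floor forces $M$ to decay exponentially, so $u$ is uniformly small by \eqref{e.sqrt}. The mass on $(-\infty,0]$ is infinite for the step datum. For compactly supported data it tends to infinity, by the same argument applied to $u(t,-x)$. Hence, by Lemma~\ref{l.wake}, $u$ is uniformly close to $1$ on $[0,X(t)-R]$ when $R$ and $t$ are large. This proves (ii).
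\end{proof}

\section{Trapping regions and bounds on the speed}

From now on $g$ and $\kappa$ are fixed and $d$ is large. We write $O(1)$ for quantities bounded independently of $d$.

\subsection{Ceilings and the upper bound}
Let $g_-(s)=\min_{[0,s]}g$. For a positive function $\Psi$ on $[0,\infty)$, let $\cV_\Psi$ denote $V[\min\{\Psi,1\}]$ computed with $\ell=1$.

\begin{definition}
A \emph{ceiling} is a nondecreasing function $\Psi\in C^2([0,\infty))$, with $0<\Psi(0)<1<\Psi(\infty)$, such that
\begin{equation}\label{e.ceiling}
\Psi'(\mu)\int_0^\mu g_-(\Psi)>\Psi\,\big[g(\Psi)+\kappa(\cV_\Psi-\Psi)\big](\mu)\qquad\text{whenever }\Psi(\mu)\le1 .
\end{equation}
\end{definition}

This notion does not involve $d$.

\begin{proposition}\label{p.upper}
Let $\Psi$ be a ceiling, and let $d$ be large in terms of $\Psi$, $g$ and $\kappa$. If $u\le\Psi(M/\ell)$ at $t=0$, then this holds for all $t>0$. If, in addition, $M(0,x)\le Ce^{-\lambda x}$ for some $C,\lambda>0$, then
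\begin{equation}\label{e.upper}
\overline c(u_0)\le\kappa\ell\,\cV_\Psi(0)+\lambda+\frac1\lambda\Big(\max g+\frac\kappa{\Psi(0)}\Big).
\end{equation}
Without a ceiling, the same decay gives $\overline c(u_0)\le\kappa\ell/2+\lambda+\max g/\lambda$.
\end{proposition}

\begin{proof}
Let $W(m)=\Psi(m/\ell)+\delta$. The set $\{\Psi\le1\}$ is compact, \eqref{e.ceiling} is strict, and $W''=O(1/d)$ on that set. So for $d$ large and all small $\delta>0$,
\begin{equation}\label{e.strict}
W^2W''-W'\int_0^mg_-(W)+f(W)+\kappa W\big(V[\min\{W,1\}]-W\big)<0\qquad\text{wherever }W\le1 .
\end{equation}
We have $u<W(M)$ for small $t$. Contact requires $u\ge\Psi(0)$ and a bounded value of $M$, which confines $x$ to a bounded set. At a first contact $(t,m)$, we have $w_t\ge0$, $w_m=W'\ge0$, $w_{mm}\le W''$, and $w(t,\cdot)\le\min\{W,1\}$. The last inequality gives $F[w]\ge\int_0^mg_-(W)$ and $V[w]\le V[\min\{W,1\}]$. Now \eqref{e.w} contradicts \eqref{e.strict}. Letting $\delta\to0$ proves the first claim.

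In the original variable $|v_x|\le1/\ell$, so $\cV_\Psi'\le1/\Psi(0)$. Therefore
\[
b\le\kappa\ell v\le\kappa\ell\,\cV_\Psi(M/\ell)\le\kappa\ell\,\cV_\Psi(0)+\kappa M/\Psi(0).
\]
Since $u=-M_x\le1$, \eqref{e.M} gives a linear inequality with constant coefficients:
\[
M_t\le M_{xx}-\kappa\ell\,\cV_\Psi(0)M_x+\big(\max g+\kappa/\Psi(0)\big)M .
\]
Hence $M\le Ce^{-\lambda(x-ct)}$, where $c$ is the right side of \eqref{e.upper}. We conclude by \eqref{e.sqrt}. For the last claim, use $b\le\kappa\ell A\le\kappa\ell/2$ instead.
\end{proof}

For compactly supported data we always take $\lambda=1$.

\subsection{The lower bound}

\begin{proposition}\label{p.lower}
Let $u_0$ be symmetric or nonincreasing, with $\cM(0)>2m_0$. Suppose that, for all $t>0$, $u\ge\theta>0$ wherever $M_*\ge m_0$. Then
\[
\underline c(u_0)\ge\frac\theta2\kappa\ell-\frac\kappa2(m_0+1)-4 .
\]
\end{proposition}

\begin{proof}
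By Lemma~\ref{l.wake}, $\cM(t)\to\infty$. Let $m\in[m_0,m_0+1]$. At the point $X(t,m)$ we have $B\le(m_0+1)/(2\ell)$. Immediately to its left, $u\ge\theta$ on an interval of length at least $\cM(t)-2m_0-1$. So $A\ge\theta/2-o(1)$ as $t\to\infty$.

Choose $0\le\zeta\in C_c^1(m_0,m_0+1)$ with $\int\zeta=1$ and $\int|\zeta'|\le4$. By \eqref{e.S},
\[
\frac{\mathrm d}{\mathrm dt}\int\zeta X\dd m\ge\int\zeta\,b[w]\dd m-\int\zeta'w\dd m\ge\frac\theta2\kappa\ell-\frac\kappa2(m_0+1)-4-o(1).
\]
If $c\ge0$ is smaller than this bound, then $X(t,m_0)-ct\to\infty$. So $M_*\to\infty$ uniformly on $[0,ct]$, and Lemma~\ref{l.wake} finishes the proof.
\end{proof}

\subsection{Traveling waves in trapping regions}
A nondecreasing $W$, lying between a floor and $1$, is the mass profile of a nonincreasing datum. We normalize that datum by $M(0,0)=1$.

\begin{proposition}\label{p.wave}
Let $W_1\le W_2\le1$ be nondecreasing, and suppose that $W_1$ lies above a floor. Let $\cS$ be the set of nondecreasing $W$ with $W_1\le W\le W_2$. If the evolution \eqref{e.w} preserves $\cS$, then $\cS$ contains the profile of a traveling wave.
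\end{proposition}

\begin{proof}
By Helly's theorem, $\cS$ is a compact convex subset of $L^1(e^{-m}\dd m)$. We claim that the time-$t$ map $T_t$ is continuous on $\cS$.

If $W^{(n)}\to W$, then $X^{(n)}(0,m)=\int_m^1\mathrm dr/W^{(n)}(r)$ converges locally uniformly. So the convex functions $M^{(n)}(0,\cdot)$ converge, and the data converge in $L^1_{\rm loc}$. Hence the solutions converge locally uniformly at time $t$. The floor gives $M^{(n)}\le Cu^{(n)}$ wherever $u^{(n)}$ is small, so no mass escapes to $+\infty$. Thus $M^{(n)}(t,\cdot)$ converges, and so does $T_tW^{(n)}$.

By Schauder's theorem, each $T_{2^{-k}}$ has a fixed point. The sets of fixed points are compact and decrease with $k$, so they have a common point $W$. It is fixed by $T_t$ for all dyadic $t$, and hence for all $t>0$. By \eqref{e.S}, the corresponding solution moves rigidly at constant speed. Its limit at $-\infty$ is $1$ by Lemma~\ref{l.wake}.
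\end{proof}

Fix a floor $\Phi$, independent of $d$, to which Lemma~\ref{l.floor} applies. A wave lying above $\Phi$ has $M\le Ce^{-\lambda_0x}$, with $\lambda_0>0$ independent of $d$. By Proposition~\ref{p.lower}, its speed tends to infinity with $d$, so $\lambda_-\to0$. In view of \eqref{e.sqrt}, the wave is pushed when $d$ is large.

Given a ceiling $\Psi$, we can choose $\Phi\le\Psi(0)$, and take $W_1=\Phi$ and $W_2=\min\{1,\Psi(\cdot/\ell)\}$. Lemma~\ref{l.floor} and Propositions~\ref{p.upper} and~\ref{p.wave} then give, for large $d$,
\begin{equation}\label{e.slowwave}
\text{a nonincreasing pushed wave with speed at most }\kappa\ell\,\cV_\Psi(0)+O(1).
\end{equation}

\section{Failure of selection in the KPP class: proof of Theorem~\ref{t.kpp}}

Let $\kappa=1$, $\tau=10^{-4}$ and $\theta=1-\tau/10$. Choose $g$ satisfying \eqref{e.g} and
\begin{equation}\label{e.gkpp}
g\le g(0),\qquad g(s)\ge\max\Big\{\frac1{20},\ s-\frac12+\frac\tau{10}\Big\}\ \text{ on }[0,\theta],\qquad g(s)\le s-\frac12+\frac\tau8\ \text{ on }\Big[\frac35,1\Big].
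\end{equation}
For instance, $g$ may start at $g(0)=1$, equal $s-\frac12+\frac\tau9$ on $[\frac35,\theta]$, and fall to $0$ on $[\theta,1]$.

\subsection{The slow front}

\begin{lemma}\label{l.kppslow}
The function
\[
\Psi(\mu)=\frac35+100\tau\log\Big(1+\frac{100\mu}\tau\Big)+\frac{(\mu-\tau)_+^3}{\tau^3}
\]
is a ceiling, and $\cV_\Psi(0)\le\frac12-\frac\tau7$.
\end{lemma}

\begin{proof}
We have $\Psi\le2/3$ on $[0,\tau]$ and $\Psi(2\tau)>1$. So only $\mu\le2\tau$ matters. By \eqref{e.gkpp}, the right side of \eqref{e.ceiling} is at most $\Psi\,(\cV_\Psi-\frac12+\frac\tau8)$. Write $\cV_\Psi=A+B$ as in Section~\ref{s.prelim}. Then $A\le1/2$ and $B\le\mu/2$.

Suppose that $\mu\le\tau/100$. Immediately behind this point there is a mass $0.99\tau$ of density at most $2/3$, which occupies a length of at least $0.99\tau$. Hence
\[
\cV_\Psi(\mu)\le\frac12-\frac16\big(1-e^{-0.99\tau}\big)+\frac\tau{200}\le\frac12-\frac\tau7 .
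\]
So the right side of \eqref{e.ceiling} is negative, while the left side is nonnegative.

Suppose that $\tau/100\le\mu\le2\tau$. Then $\cV_\Psi\le\frac12+\tau$, so the right side is at most $9\tau/8$. The left side is at least
\[
\frac{100\tau}{\mu+\tau/100}\cdot\frac{\min\{\mu,\tau\}}{20}\ge\frac{5\tau}3 .\qedhere
\]
\end{proof}

\subsection{The fast front}
Fix a floor $\Phi$ as in Lemma~\ref{l.floor}, and say that it equals $\eta$ on $[m_1,\infty)$. Choose $q>0$ with $(1+g(0))q<\eta\tau/40$. Choose a smooth nondecreasing function $\Xi$ and a number $m_2>m_1$ such that
\[
\Xi=0\ \text{ on }[0,m_1],\qquad\Xi=\theta\ \text{ on }[m_2,\infty),\qquad m\,\Xi'\le q,\qquad|\Xi''|\le q .
\]
A slowly varying function of $\log m$ will do. None of these choices depends on $d$.

\begin{lemma}\label{l.kppfast}
Let $d$ be large, and let $u_0$ be symmetric or nonincreasing, with $\cM(0)\ge2d$. If $u\ge\max\{\Phi,\Xi\}(M_*)$ at $t=0$, then this holds for all $t>0$.
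\end{lemma}

\begin{proof}
By Lemma~\ref{l.floor}, $u\ge\Phi(M_*)$ for all $t$. Let $\delta>0$ be small, and suppose that $u$ touches $\Xi(M_*)-\delta$ for a first time at $(t,x)$. Such a point exists if the ordering ever fails. Indeed, $\{M_*\ge m_1\}$ is bounded for symmetric solutions, and for nonincreasing solutions $u-\Xi(M)$ is nonincreasing on $\{M\ge m_2\}$.

By symmetry we may assume that $M_*=M=m$ at $(t,x)$. Then $m>m_1$ and $\eta\le w\le\theta$. To the left of $x$, starting within distance $m_2/\eta$, there is an interval of length at least $d-m_2$ on which $u\ge\theta-\delta$. Therefore, for $d$ large and $\delta$ small,
\[
v\ge\frac{\theta-\delta}2\,e^{-m_2/(\eta\ell)}\big(1-e^{-(d-m_2)/\ell}\big)\ge\frac12-\frac{3\tau}{40}.
\]
By \eqref{e.gkpp}, $g(w)+v-w\ge\tau/40$ and $F[w]\le g(0)m$. Thus \eqref{e.w} gives
\[
0\ge w_t\ge-q-g(0)q+\eta\tau/40>0,
\]
which is a contradiction. Let $\delta\to0$.
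\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.kpp}]
Take $\alpha_1=\frac12-\frac\tau8$ and $\alpha_2=\frac12-\frac\tau{10}$. The data in (i) satisfy $u_0\le\Psi(M/\ell)$, because $\Psi\ge3/5$ and $\Psi(3/5)>1$. So (i) follows from Lemma~\ref{l.kppslow} and Proposition~\ref{p.upper}. The slow wave in (iii) is given by \eqref{e.slowwave}.

The data in (ii) satisfy the hypotheses of Lemma~\ref{l.kppfast}. By Proposition~\ref{p.lower}, their lower speeds are at least $(\frac12-\frac\tau{20})\sqrt d-O(1)$. The fast wave in (iii) comes from Proposition~\ref{p.wave} with $W_1=\max\{\Phi,\Xi\}$ and $W_2=1$. Its speed obeys the same lower bound.
\end{proof}

\section{Widely separated speeds: proof of Theorem~\ref{t.flame}}

Here the reaction is weak except in a few narrow windows of density. The first lemma shows that narrow windows, however reactive, cannot destroy a fringe. The second shows that a sufficiently reactive window sustains a dense edge.

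\subsection{Narrow windows admit ceilings}

\begin{lemma}\label{l.window}
Let $\sigma\in(0,1/2)$. Let $H\subset[0,1]$ be a finite union of closed intervals of total length less than $\sigma^2/4$, and suppose that $g\le\kappa\sigma^2/4$ outside $H$. For every $a\in[2\sigma,1)\setminus H$, there is a ceiling with $\Psi(0)=a$ and $\cV_\Psi(0)\le\frac a2+2\sigma$.
\end{lemma}

\begin{proof}
We work with the distance $y$ behind the edge, in units of $\ell$. Let $h(y)=2-(2-a)e^{-\sigma y}$ for $y\in\R$. Then
\[
\cK_1*h=2-\frac{2-h}{1-\sigma^2}\le h-\sigma^2(2-h),\qquad\int_0^\infty e^{-z}h(-z)\dd z=2-\frac{2-a}{1-\sigma}\ge0 .
\]
By the second relation, discarding the part $y<0$ of $h$ only lowers the convolution on $[0,\infty)$. Hence
\begin{equation}\label{e.h}
\cK_1*(h\1_{(0,\infty)})\le h-\sigma^2\qquad\text{on }\{y\ge0,\ h\le1\}.
\end{equation}

Next we steepen $h$ inside the windows. Fix $a'\in(a,1)$ with $[a,a']\cap H=\emptyset$. For a large constant $Q$, choose a smooth $\rho:[a,\infty)\to(0,1]$ with
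\[
\rho=1\ \text{ on }[a,a'],\qquad\rho=1/Q\ \text{ on }H\cap[a,1],\qquad\int_a^\infty(1-\rho)\le\sigma^2/4 .
\]
For $y\ge0$, define $\psi(y)$ by $a+\int_a^{\psi(y)}\rho=h(y)$. Then $h\le\psi\le h+\sigma^2/4$. Define $\Psi$ by $\Psi\big(\int_0^y\psi\big)=\psi(y)$. By \eqref{e.h},
\[
\cV_\Psi\le\Psi-\tfrac34\sigma^2\qquad\text{wherever }\Psi\le1 .
\]

If $\Psi(\mu)\notin H$, the right side of \eqref{e.ceiling} is therefore negative. If $\Psi(\mu)\in H$, it is at most $\max f$, while $\Psi'=\psi'/\psi\ge Q\sigma$. In this second case $\int_0^\mu g_-(\Psi)$ has a positive lower bound independent of $Q$, because the part of $\Psi$ below $a'$ does not depend on $Q$. So \eqref{e.ceiling} holds when $Q$ is large. Finally,
\[
\cV_\Psi(0)\le\frac12\int_0^\infty e^{-y}h(y)\dd y+\frac{\sigma^2}4=\frac{a+2\sigma}{2(1+\sigma)}+\frac{\sigma^2}4\le\frac a2+2\sigma .\qedhere
\]
\end{proof}

\subsection{Reactive windows sustain a dense edge}
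The next lemma is proved in Section~\ref{s.technical}.

\begin{lemma}\label{l.steep}
Let $0<\theta<\theta'<1$. Suppose that $g$ is nondecreasing on $[\theta,\theta']$ and that
\begin{equation}\label{e.reactive}
\int_0^{\theta'}f\ge100\Lambda,\qquad\text{where }\Lambda=3\kappa+\max_{[0,\theta]}g .
\end{equation}
Then there is $m_0$, independent of $d$, with the following property. If $u_0=a\1_{[-L,L]}$, with $a\in[\theta',1]$ and $aL>m_0$, then $u\ge\theta$ wherever $M_*\ge m_0$.
\end{lemma}

By Proposition~\ref{p.lower}, such data satisfy
\begin{equation}\label{e.fast}
\underline c\big(a\1_{[-L,L]}\big)\ge\frac\theta2\kappa\ell-O(1).
\end{equation}

\subsection{Proof of Theorem~\ref{t.flame}}

\begin{proof}[Proof of (i)]
Here $g(s)=(1-s)e^{-\beta(1-s)}$ and $\kappa=\beta^{-3}$. Set $\sigma=\eps/2$, $\theta=1-\sigma^2/5$ and $H=[\theta,1]$. For large $\beta$,
\[
\max_{[0,\theta]}g\le e^{-\beta\sigma^2/5}\le\kappa\sigma^2/4 .
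\]
Lemma~\ref{l.window} with $a=\eps$ gives a ceiling with $\cV_\Psi(0)\le3\eps/2$. The upper bound and the slow wave follow from Proposition~\ref{p.upper} and \eqref{e.slowwave}.

Let $\theta'=1-1/\beta$, which exceeds $\theta$ for large $\beta$. The function $g$ increases on $[0,\theta']$. Integrating over $[1-2/\beta,\theta']$ gives
\[
\int_0^{\theta'}f\ge\frac1{2e^2\beta^2}\ge\frac{400}{\beta^3}\ge100\Lambda
\]
for large $\beta$. The lower bound now follows from \eqref{e.fast}.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $\kappa=1$, fix an integer $n>2/\eps$, and set $\sigma=1/(4n)$. For $1\le j\le n-1$, let $H_j=[\theta_j,j/n]$ with $\theta_j=j/n-\sigma^2/(5n)$, and let $\theta_j'$ be its midpoint. Let $\zeta_j\ge0$ be a smooth bump supported in $H_j$, nondecreasing on $[\theta_j,\theta_j']$ and positive at $\theta_j'$. Put
\[
g=g_0+\sum_{j=1}^{n-1}Q_j\zeta_j ,
\]
where $g_0\le\sigma^2/4$ satisfies \eqref{e.g} and is constant on $[0,1-1/n]$. The maximum of $g$ on $[0,\theta_j]$ involves only $Q_1,\dots,Q_{j-1}$. So we can choose the positive constants $Q_j$ one after another so that \eqref{e.reactive} holds for every pair $(\theta_j,\theta_j')$.

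If $a<1/n$, the claimed lower bound is negative, and there is nothing to prove. Otherwise, apply \eqref{e.fast} with the largest $j\le n-1$ such that $j/n\le a$. This gives $\underline c\ge(\frac a2-\frac1n)\sqrt d-O(1)$.

For the upper bound, apply Lemma~\ref{l.window} with $H=\bigcup_jH_j$ at each of the levels $a_j=(j+\frac12)/n$, $0\le j\le n-1$. If $a\le a_{n-1}$, use the ceiling with the smallest $a_j\ge a$ in Proposition~\ref{p.upper}. If $a>a_{n-1}$, use the last claim of that proposition. In both cases $\overline c\le(\frac a2+\frac1n)\sqrt d+O(1)$.

Only finitely many barriers were used. So the terms $O(1)$, and the threshold for $d$, are uniform in $a$ and $L$.
\end{proof}

\section{Proofs of technical lemmas}\label{s.technical}

\subsection{Floors: Lemma~\ref{l.floor}}

\begin{proof}
Write $\Phi=\Phi_{\lambda,\eps}$, and let $C_g$ be the Lipschitz constant of $g$. We first check that, for small $\eps$,
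\begin{equation}\label{e.floorineq}
\Phi^2\Phi''+g(0)(\Phi-m\Phi')-(2C_g+\kappa)\Phi^2\ge0 .
\end{equation}
Let $z=\lambda m/\eps$. For $z\le1$ we have $\omega\le z$, $\omega''=-\alpha z^{\alpha-1}$ and $\omega-z\omega'=\alpha z^{1+\alpha}/(1+\alpha)$. So the left side of \eqref{e.floorineq} is at least
\[
\eps\alpha z^{1+\alpha}\Big(\frac{g(0)}{1+\alpha}-\lambda^2\Big)-(2C_g+\kappa)\eps^2z^2\ge0 .
\]
For $z>1$ it equals $g(0)\Phi-(2C_g+\kappa)\Phi^2\ge0$. At $z=1$ we use the second derivative from the left.

Let $N>\max|f'|+2\kappa$ and $\delta>0$. Suppose that $u-\Phi(M_*)+\delta e^{Nt}$ vanishes for a first time at $(t,x)$. Contact cannot escape to infinity. Indeed, $\Phi(M_*)\to0$ at each integrable end, and for nonincreasing solutions $u-\Phi(M)$ is nonincreasing on $\{M\ge\eps/\lambda\}$.

By reflection we may assume that $M_*=M=m$ at $(t,x)$. Since $\cM>2\eps/\lambda$, we have $\Phi(M_*)=\Phi(M)$ nearby. With $\delta'=\delta e^{Nt}$, at the contact point
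\[
0<w=\Phi-\delta',\qquad w_t\le-N\delta',\qquad w_m=\Phi',\qquad w^2w_{mm}\ge w^2\Phi''\ge\Phi^2\Phi'' .
\]
Moreover, $F[w]\le m(g(0)+C_g\Phi)$. This is clear if $g\le g(0)$. In the other two cases it holds because $w\le\Phi(m)$ on $(0,m)$. We also have $V[w]\ge0$, $m\Phi'\le\Phi$ and $f(\Phi)\ge g(0)\Phi-C_g\Phi^2$. Inserting these bounds in \eqref{e.w} and using \eqref{e.floorineq}, we obtain
\[
-N\delta'\ge-(\max|f'|+2\kappa)\delta',
\]
which is a contradiction. Let $\delta\to0$.
\end{proof}

\subsection{Tails: Lemma~\ref{l.tail}}

\begin{proof}
The function $z=ue^{|\chi|v/2}$ solves $z_t=z_{xx}+qz$, where
\[
q=g(u)+\kappa(v-u)+\frac{b_x}2-\frac{b^2}4+\frac{|\chi|}2v_t,\qquad v_t=\frac{v-u}d-\cK_\ell'*(bu)+\cK_\ell*f(u).
\]
By \eqref{e.short}, $|q|\le C$ and $|q_x|\le Ct^{-1/2}$ for $t\le1$. Let $\xi$ be a Brownian bridge on $[0,1]$ with variance $2t(1-t)$. The Feynman-Kac formula gives
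\[
z(1,x)=\int z(0,y)\,\frac{e^{-(x-y)^2/4}}{\sqrt{4\pi}}\ \mathbb E\exp\Big(\int_0^1q\big(t,y+t(x-y)+\xi_t\big)\dd t\Big)\dd y .
\]
Let $u_0$ vanish outside $[-R,R]$. Differentiating in $x$ gives $z_x\le(C-(x-R)/2)z$ at $t=1$. Since $v_x$ is bounded, $u_x/u\to-\infty$ as $x\to\infty$, and so $u/M\to\infty$. The same argument applies at $-\infty$.

Hence $u\ge\lambda M_*\ge\Phi_{\lambda,\eps}(M_*)$ outside a compact set. On that set $u(1,\cdot)$ has a positive minimum, which exceeds $\Phi_{\lambda,\eps}$ when $\eps$ is small.
\end{proof}

\subsection{Steepness: Lemma~\ref{l.steep}}

\begin{proof}
\textbf{Step one: a lower barrier for the slope.}
Let $k=8\sqrt\Lambda$, $\tilde g(s)=g(s)-3\kappa s$ and $\tilde f(s)=s\tilde g(s)$. The planar system $\dot s=P$, $\dot P=kP-\tilde f(s)$ has an unstable node at the origin. Its larger eigenvalue lies in $(\frac34k,k)$. Its strong unstable manifold is a smooth graph $P(s)$, which solves
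\begin{equation}\label{e.P}
P'+\tilde f/P=k .
\end{equation}
We continue $P$ to the right as long as $P>0$ and $s\le\theta'$. The ratio $r=P/s$ starts in $(\frac34k,k)$ and satisfies $sr'=k-r-\tilde g/r$. Since $\tilde g\ge-3\kappa\ge-k^2/64$, it cannot reach $2k$. Therefore
\[
\frac12P(s)^2=\int_0^s(kP-\tilde f)\le k^2+\kappa-\int_0^sf\le65\Lambda-\int_0^sf .
\]
By \eqref{e.reactive}, $P$ reaches $0$ at some $s_1<\theta'$.

Let $s_0<s_1$ be the first point where $r=\frac34k$. There $r'\le0$, so $\tilde g(s_0)\ge\frac3{16}k^2>\Lambda$. Hence $s_0>\theta$. As $g$ is nondecreasing on $[\theta,\theta']$,
\[
\tilde g\ge\tfrac3{16}k^2-3\kappa>\tfrac16k^2\qquad\text{on }[s_0,s_1].
\]

We claim that
\begin{equation}\label{e.32}
sP'\le\tfrac32P\qquad\text{on }(0,s_1).
\end{equation}
By \eqref{e.P}, this is equivalent to $\frac32r^2-kr+\tilde g\ge0$. On $(0,s_0]$ it holds because $\frac32r^2-kr\ge\frac3{32}k^2>3\kappa$. On $[s_0,s_1)$ it holds because $\frac32r^2-kr\ge-\frac16k^2$.

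Since $\tilde f(s_1)>0$, \eqref{e.P} shows that $P$ is comparable to $\sqrt{s_1-s}$ near $s_1$, and that $P''\to-\infty$ there. So $P''$ is bounded above on $[0,s_1)$, and
\[
m_0:=1+\int_0^{s_1}\frac s{P(s)}\dd s<\infty .
\]
Extend $P$ by zero on $[s_1,1]$. Differentiating \eqref{e.P} gives
\begin{equation}\label{e.Pid}
P^2P''+f'P-fP'=3\kappa(2sP-s^2P')\qquad\text{on }(0,s_1).
\end{equation}

\smallskip\noindent\textbf{Step two: the barrier persists.}
Let $\phi$ be smooth, equal to $1$ on $(-\infty,0]$, with $\phi'<0$ on $(0,\infty)$ and $\phi(x)=e^{-x}$ for large $x$. The symmetric data $a\phi(n(|x|-L))$ converge to $a\1_{[-L,L]}$ in $L^1$. For large $n$ they satisfy $p\ge P(u)$ on $x>0$, where $p=-u_x$. This is because $a>s_1$ and $P(s)\le2ks$. Let $u$ be the solution with such a datum. We show that $p\ge P(u)$ on $x>0$ as long as $u(t,0)>s_1$.

Let $D=p-P(u)$. Where $u<s_1$, equations \eqref{e.u} and \eqref{e.p} give
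\begin{equation}\label{e.D}
D_t-D_{xx}+bD_x=\big(f'+\kappa(2v-3u)\big)p+P''p^2-P'\big(f+\kappa u(v-u)\big)+\kappa u\,\cK_\ell*p .
\end{equation}
The last term is nonnegative for $x>0$. If $p$ is replaced by $P(u)$ in the other terms, then by \eqref{e.Pid} their sum is
\[
\kappa\big[v(2P-uP')+u(3P-2uP')\big],
\]
which is nonnegative by \eqref{e.32}.

Suppose that $D+\delta e^{Nt}$ vanishes for a first time. This function is positive at $x=0$, for large $x$, and wherever $u\ge s_1$. So the zero is at an interior point where $u<s_1$ and $0\le p=P-\delta'$, with $\delta'=\delta e^{Nt}$. There the left side of \eqref{e.D} is at most $-N\delta'$. Since $P''$ is bounded above, the right side is at least $-C\delta'$, with $C$ independent of $N$ and $\delta$. This is a contradiction for $N>C$. Letting $\delta\to0$ gives $D\ge0$.

\smallskip\noindent\textbf{Step three: conclusion.}
As long as $D\ge0$, any point $x\ge0$ with $u\le s_1$ satisfies
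\[
M(t,x)\le\int_0^{s_1}\frac s{P(s)}\dd s=m_0-1 .
\]
If $u(t,0)$ reached $s_1$ at some first time, we would get $\cM(t)<2m_0$. This contradicts $\cM(t)\ge2aL>2m_0$. So $D\ge0$ for all time, and $u>s_1>\theta$ wherever $M_*>m_0-1$. Letting $n\to\infty$ finishes the proof.
\end{proof}

\end{document}
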